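\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cg}{{\cal G}}
\newcommand{\cx}{{\cal X}}
\newcommand{\ck}{{\cal K}}
\newcommand{\ca}{{\cal A}}
\newcommand{\dH}{d_{\rm Hell}}
\newenvironment{proof}{\noindent{\it Proof}\ \ }{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of Bayesian well-posedness for Burgers and Hamilton-Jacobi equations with white noise forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper gives a short proof of Hoang's theorems on inferring the white noise forcing of Burgers and Hamilton-Jacobi equations on a semi-infinite time interval: the Bayes formula holds, and the posterior measure is locally Lipschitz in the data in the Hellinger metric. For Gaussian observation noise, both conclusions are shown to hold for every measurable forward map. Measurability follows because the Lax-Oleinik operator is an infimum of continuous functions. Periodic and non-periodic problems are covered by one argument, which uses no minimizers and no moment estimates.
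\end{abstract}

\section{Introduction}

In a Bayesian inverse problem (\cite{Stuart}), an unknown $x$ with prior law $\mu_0$ is seen through the data
\begin{equation}
y=\cg(x)+\sigma,
\label{eq:basic}
\end{equation}
where $\cg$ takes values in $\IR^m$ and $\sigma$ is a Gaussian noise. The solution is the conditional law $\mu^y$ of $x$ given $y$. The problem is called well-posed when $\mu^y$ is locally Lipschitz in $y$ in the Hellinger metric. Cotter et al.\ \cite{CDRS} prove this for Gaussian priors on Banach spaces when $\cg$ is continuous and grows polynomially.

Hoang \cite{Hoang} takes as the unknown the white noise that has forced an inviscid Burgers or Hamilton-Jacobi equation since time $-\infty$. The forward map is defined by the global solution, constructed by E et al.\ \cite{EKMS} and Iturriaga and Khanin \cite{IK} on the torus, and by Hoang and Khanin \cite{HK} on $\IR^d$. The main results of \cite{Hoang} (Theorems 4.6, 4.11, 5.8 and 5.13) are the Bayes formula and well-posedness for the two equations in the two settings. Their proofs go through the continuity and the square integrability of $\cg$. Continuity is obtained by following minimizers through $\varepsilon$-narrow places of the noise. Square integrability needs bounds on the action and the velocity of minimizers. On $\IR^d$ it also needs a tail estimate, from the Baum-Katz theorem, for the time at which they visit a fixed ball.

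The abstract theory has since been simplified. Latz \cite{Latz} shows that for Gaussian noise, measurability of $\cg$ makes $\mu^y$ continuous in $y$, but he gives up the Lipschitz estimate. The Hellinger estimates of Sprungk \cite{Sprungk} and of Cvetkovi\'c and Lie \cite{CL} are Lipschitz, but assume a square integrable log-likelihood, so moments of $\cg$ are still needed. Dolera and Mainini \cite{DM} deduce a Lipschitz estimate in total variation from Lipschitz continuity of the likelihood itself, and Lanthaler et al.\ \cite{LMW} use a Lipschitz noise density for filtering in the Wasserstein metric. Through the inequality $\dH^2\le d_{\rm TV}$, the estimate of \cite{DM} gives only the H\"older exponent $1/2$ in the Hellinger metric.

In this paper, we prove all four theorems of \cite{Hoang} from two observations. First, the square root of the Gaussian likelihood is Lipschitz in $y$ with a constant that does not involve $\cg(x)$. This gives the full Hellinger estimate for every measurable $\cg$. It is the counterpart for square roots of the argument in \cite{DM}, and the idea of asking only for measurability is that of \cite{Latz}. Second, the Lax-Oleinik operator is upper semicontinuous in the pair (initial condition, noise), and this makes $\cg$ measurable. Finite time approximations are already used for questions of measurability in one dimension in \cite{EKMS}, where minimizers are tracked. Here they are not needed.

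Like \cite{Hoang}, we quote the existence of the global solution from \cite{IK} and \cite{HK}, since it defines the problem. The statement we quote concerns one path at a time and contains no estimate. Nothing proved in \cite{Hoang} is used. The continuity and the moment bounds for $\cg$ are bypassed, and we make no claim about them.

Section \ref{sec:abstract} proves the Bayes formula and well-posedness for measurable forward maps. Section \ref{sec:formulation} sets up the equations and the observations. Section \ref{sec:main} proves measurability; the main results are Theorems \ref{thm:HJ} and \ref{thm:Burgers}. Section \ref{sec:constant}, which is not needed for them, shows that the Lipschitz constant grows at most linearly with the size of the data.

Throughout, $|z|_\Sigma=|\Sigma^{-1/2}z|$ for a positive definite matrix $\Sigma$, and $\|\cdot\|$ is the norm of $L^2(\mu_0)$. Topological spaces carry their Borel $\sigma$-algebras.

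\section{Bayesian inverse problems in measure spaces}\label{sec:abstract}

\subsection{Problem formulation}

Let $(X,\mu_0)$ be any probability space and let $\cg:X\to\IR^m$ be measurable. In \eqref{eq:basic}, $x\sim\mu_0$ and $\sigma\sim{\cal N}(0,\Sigma)$ are independent. Put
\begin{equation}
\Phi(x;y)=\frac12|y-\cg(x)|_\Sigma^2,\qquad Z(y)=\int_X e^{-\Phi(x;y)}d\mu_0(x).
\label{eq:Phi}
\end{equation}
Since $0<e^{-\Phi}\le1$, we have $0<Z(y)\le 1$. For every $y$ we may therefore define a probability measure $\mu^y$ by
\begin{equation}
\frac{d\mu^y}{d\mu_0}(x)=\frac{e^{-\Phi(x;y)}}{Z(y)}.
\label{eq:RN}
\end{equation}
The following is the usual Bayes formula (\cite{CDRS}, Theorem 2.1).

\begin{proposition}\label{prop:Bayes}
The measure $\mu^y$ is the conditional law $\IP(dx|y)$.
\end{proposition}
\begin{proof}
Let $\kappa=((2\pi)^m\det\Sigma)^{-1/2}$. Given $x$, the density of $y$ is $\kappa e^{-\Phi(x;y)}$. For measurable $A\subset X$ and $B\subset\IR^m$, Tonelli's theorem gives
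\[
\IP(x\in A,\ y\in B)=\int_B\int_A\kappa e^{-\Phi(x;y)}d\mu_0(x)\,dy=\int_B\mu^y(A)\,\kappa Z(y)\,dy.
\]
The case $A=X$ shows that $\kappa Z$ is the density of $y$, so this identity is the assertion.
\end{proof}

\subsection{Well-posedness of the problem}

The Hellinger metric is
\[
\dH(\mu,\mu')=\frac1{\sqrt2}\,\bigg\|\sqrt{\frac{d\mu}{d\mu_0}}-\sqrt{\frac{d\mu'}{d\mu_0}}\,\bigg\|.
\]

\begin{theorem}\label{thm:wellposed}
If $\cg$ is measurable, then for all $y,y'\in\IR^m$
\[
\dH(\mu^y,\mu^{y'})\le\frac{|y-y'|_\Sigma}{\sqrt{2Z(y)}}.
\]
In particular, for every $r>0$ there is $c(r)<\infty$ such that $\dH(\mu^y,\mu^{y'})\le c(r)|y-y'|$ whenever $|y|,|y'|\le r$.
\end{theorem}
\begin{proof}
The function $q(z)=e^{-|z|^2/4}$ satisfies $|\nabla q(z)|=\frac12|z|e^{-|z|^2/4}\le\frac12$. Let
\[
f_y=e^{-\Phi(\cdot\,;y)/2}=q\big(\Sigma^{-1/2}(y-\cg)\big).
\]
Whatever the value of $\cg(x)$, we have $|f_y(x)-f_{y'}(x)|\le\frac12|y-y'|_\Sigma$. Hence
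\begin{equation}
\|f_y-f_{y'}\|\le\tfrac12|y-y'|_\Sigma .
\label{eq:key}
\end{equation}
As $\|f_y\|^2=Z(y)$, inserting $f_{y'}/\|f_y\|$ and using the triangle inequality gives
\begin{align*}
\sqrt2\,\dH(\mu^y,\mu^{y'})&=\bigg\|\frac{f_y}{\|f_y\|}-\frac{f_{y'}}{\|f_{y'}\|}\bigg\|
\le\frac{\|f_y-f_{y'}\|+\big|\|f_{y'}\|-\|f_y\|\big|}{\|f_y\|}\\
&\le\frac{2\|f_y-f_{y'}\|}{\|f_y\|}\le\frac{|y-y'|_\Sigma}{\sqrt{Z(y)}}.
\end{align*}
By \eqref{eq:key}, the positive function $\sqrt{Z(y)}=\|f_y\|$ is continuous, so it has a positive minimum on $\{|y|\le r\}$.
\end{proof}

For the potential \eqref{eq:Phi}, this is Theorem 2.4 of \cite{Hoang} with its Assumption 2.3 removed. For a general potential $\Phi\ge0$ satisfying that assumption, the same computation applies with \eqref{eq:key} replaced by $\|f_y-f_{y'}\|\le\frac12\|\Phi(\cdot\,;y)-\Phi(\cdot\,;y')\|$.

\section{Bayesian inverse problems for equations with white noise forcing}\label{sec:formulation}

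\subsection{Stochastic Burgers and Hamilton-Jacobi equations}

Fix a final time $T$. Let $\cx$ be the space of continuous paths $W:(-\infty,T]\to\IR$ with $W(T)=0$, and let $\mu_0$ be the Wiener measure on it. Both $\cx$ and $C(\IR^d)$ have the topology of locally uniform convergence, which is separable and metrizable.

Let $F:\IR^d\to\IR$ be bounded, with bounded derivatives up to order three. The Hamilton-Jacobi equation is
\begin{equation}
\frac{\partial\phi}{\partial t}+\frac12|\nabla\phi|^2+F(x)\dot W(t)=0,
\label{eq:HJ}
\end{equation}
and $u=\nabla\phi$ solves the Burgers equation
\begin{equation}
\frac{\partial u}{\partial t}+(u\cdot\nabla)u=-\nabla F(x)\dot W(t).
\label{eq:Burgers}
\end{equation}
Solutions are understood in the variational sense. For an absolutely continuous curve $\gamma:[s,t]\to\IR^d$ with $\dot\gamma\in L^2$, the action $\int_s^t(\frac12|\dot\gamma|^2-F(\gamma)\dot W)d\tau$ is defined by integration by parts:
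\begin{align}
\ca^W_{s,t}(\gamma)=\int_s^t\Big(\frac12|\dot\gamma(\tau)|^2&+\nabla F(\gamma(\tau))\cdot\dot\gamma(\tau)\,(W(\tau)-W(t))\Big)d\tau\nonumber\\
&+F(\gamma(s))(W(s)-W(t)).
\label{eq:action}
\end{align}
The solution at time $t$ with value $v\in C(\IR^d)$ at time $s<t$ is given by the Lax-Oleinik operator
\begin{equation}
\ck^W_{s,t}v(x)=\inf_{\gamma(t)=x}\big\{v(\gamma(s))+\ca^W_{s,t}(\gamma)\big\}\in[-\infty,\infty).
\label{eq:LO}
\end{equation}
For $b\in\IR^d$ we write $v_b(x)=b\cdot x$. Then $\ck^W_{s,t}v_b(x)$ is finite, as one sees by writing $b\cdot\gamma(s)=b\cdot x-\int_s^tb\cdot\dot\gamma\,d\tau$ and completing the square in $\dot\gamma$.

\subsection{Bayesian inverse problems}

Let $\phi^W$ be the solution on $(-\infty,T]$ described in Theorem \ref{thm:existence} below, and let $u^W=\nabla\phi^W$. Fix points $x_0,\ldots,x_m\in\IR^d$ and times $t_0,\ldots,t_m\le T$. Fix also continuous functionals $l_1,\ldots,l_m$ on $L^1_{\rm loc}(\IR^d;\IR^d)$; by restriction to a period cell, these include the continuous functionals on $L^1$ of the torus. The forward maps of \cite{Hoang} are
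\begin{align*}
\cg_{HJ}(W)&=\big(\phi^W(x_i,t_i)-\phi^W(x_0,t_0)\big)_{i=1}^m,\\
\cg_B(W)&=\big(l_i(u^W(\cdot,t_i))\big)_{i=1}^m.
\end{align*}
Neither changes when a constant is added to $\phi^W$. The unknown is $W\sim\mu_0$, and the data are given by \eqref{eq:basic}. We denote the corresponding potentials \eqref{eq:Phi} by $\Phi_{HJ}$ and $\Phi_B$.

\section{Periodic and non-periodic problems}\label{sec:main}

\subsection{Existence and uniqueness}

The two settings of \cite{Hoang} are as follows. Let $\beta$ be a standard Brownian motion, and put $E_1=\IE|\beta(1)|$, $E_2=\IE\max_{[0,1]}|\beta|$ and $E_3=\IE\max_{[0,1]}|\beta|^2$.

\begin{assumption}\label{assum}
One of the following holds.
\begin{itemize}
\item[(P)] $F$ is $\mathbb{Z}^d$-periodic, and the mean velocity $b\in\IR^d$ is arbitrary.
\item[(N)] $b=0$, and $F$ satisfies Assumption 5.1 of \cite{Hoang}. That is, there are positive constants $a<\rho$, $K_1\ll K$ and $L_1\ll L$ such that $F$ has a maximum above $L$ and a minimum below $-L$ in $\{|x|<a\}$; $|\nabla F|<K$ for $|x|<\rho$; $|\nabla F|<K_1$ and $|F|<L_1$ for $|x|\ge\rho$; and
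\[
128a^4E_2^2K^2<L^3E_1^3,\quad 8a^2<LE_1,\quad 3K_1^2E_3<LE_1,\quad 16L_1<L.
\]
\end{itemize}
\end{assumption}

This assumption serves only to ensure that $\phi^W$ exists. We use the following part of the existence theorems, which are also recalled in \cite{Hoang} as Theorems 4.2 and 5.2.

\begin{theorem}[\cite{IK}, Theorem 1, for (P); \cite{HK} for (N)]\label{thm:existence}
Under Assumption \ref{assum}, for almost every $W$ there is a function $\phi^W:\IR^d\times(-\infty,T]\to\IR$, unique up to an additive constant, such that:
\begin{itemize}
\item[(i)] $\phi^W(\cdot,t)$ is locally Lipschitz for every $t$;
\item[(ii)] $\phi^W(\cdot,t)=\ck^W_{s,t}\phi^W(\cdot,s)$ for $s<t\le T$;
\item[(iii)] for every $t$ there are constants $C_n=C_n(W,t)$ such that, for all $x$,
\[
\phi^W(x,t)=\lim_{n\to\infty}\big(\ck^W_{-n,t}v_b(x)-C_n\big).
\]
\end{itemize}
\end{theorem}

In case (P) the result is usually stated for the periodic function $\phi^W-v_b$, with kinetic energy $\frac12|\dot\gamma-b|^2-\frac12|b|^2=\frac12|\dot\gamma|^2-b\cdot\dot\gamma$. Lifting curves from the torus to $\IR^d$ gives the form above. Observing $\phi^W-v_b$ in place of $\phi^W$ only shifts $\cg_{HJ}$ by a fixed vector, which affects nothing below.

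From now on, $W$ ranges over a Borel set $\cx_0$ of full measure on which Theorem \ref{thm:existence} holds. We fix a time $s$ earlier than all the $t_i$ and normalize $\phi^W(0,s)=0$.

\subsection{Bayesian inverse problem for Hamilton-Jacobi equation}

By Section \ref{sec:abstract}, it remains to check measurability.

\begin{lemma}\label{lem:usc}
For fixed $x$ and $t'<t\le T$, the function $(v,W)\mapsto\ck^W_{t',t}v(x)$ is measurable on $C(\IR^d)\times\cx$.
\end{lemma}
\begin{proof}
For a fixed curve $\gamma$, formula \eqref{eq:action} shows that $v(\gamma(t'))+\ca^W_{t',t}(\gamma)$ is continuous in $(v,W)$. Thus, for every real $\lambda$, the set
\[
\big\{\ck^W_{t',t}v(x)<\lambda\big\}=\bigcup_{\gamma(t)=x}\big\{v(\gamma(t'))+\ca^W_{t',t}(\gamma)<\lambda\big\}
\]
is open. As both spaces are separable and metrizable, it belongs to the product $\sigma$-algebra.
\end{proof}

Recall that a map into $C(\IR^d)$ is measurable as soon as its value at each point is measurable. Indeed, its distance to any fixed function can be computed from its values at rational points, and every open set is a countable union of balls.

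\begin{proposition}\label{prop:measurable}
For each $t\in[s,T]$, the map $W\mapsto\phi^W(\cdot,t)$ from $\cx_0$ to $C(\IR^d)$ is measurable.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:existence}(i), $\phi^W(\cdot,t)\in C(\IR^d)$, so it suffices to consider point values. By (iii) and the normalization,
\[
\phi^W(x,s)=\lim_{n\to\infty}\big(\ck^W_{-n,s}v_b(x)-\ck^W_{-n,s}v_b(0)\big),
\]
which is measurable in $W$ by Lemma \ref{lem:usc}. This settles the case $t=s$. For $t>s$, (ii) expresses $\phi^W(x,t)$ as the composition of the measurable map $W\mapsto(\phi^W(\cdot,s),W)$ with the function in Lemma \ref{lem:usc}.
\end{proof}

In particular, $\cg_{HJ}$ is measurable. Proposition \ref{prop:Bayes} and Theorem \ref{thm:wellposed} now give Theorems 4.6 and 5.8 of \cite{Hoang}:

\begin{theorem}\label{thm:HJ}
For the Hamilton-Jacobi equation \eqref{eq:HJ}, in both cases of Assumption \ref{assum}, the posterior $\mu^y=\IP(dW|y)$ has a density with respect to the Wiener measure, namely
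\[
\frac{d\mu^y}{d\mu_0}(W)\propto\exp(-\Phi_{HJ}(W;y)).
\]
For every $r>0$ there is $c(r)<\infty$ such that $\dH(\mu^y,\mu^{y'})\le c(r)|y-y'|$ whenever $|y|,|y'|\le r$.
\end{theorem}

\subsection{Bayesian inverse problem for Burgers equation}

\begin{proposition}\label{prop:Burgers}
The map $\cg_B$ is measurable.
\end{proposition}
\begin{proof}
Let $e_1,\ldots,e_d$ be the standard basis of $\IR^d$. For each $k\ge1$, the difference quotient
\[
D_kv=k\big(v(\cdot+e_j/k)-v\big)_{j=1}^d
\]
is a continuous map from $C(\IR^d)$ to $L^1_{\rm loc}(\IR^d;\IR^d)$. If $v$ is locally Lipschitz, the functions $D_kv$ are locally uniformly bounded, and they tend to $\nabla v$ almost everywhere by Rademacher's theorem. Hence they converge in $L^1_{\rm loc}$. By the continuity of $l_i$,
\[
l_i(u^W(\cdot,t_i))=\lim_{k\to\infty}l_i\big(D_k\phi^W(\cdot,t_i)\big).
\]
Each term on the right is measurable in $W$ by Proposition \ref{prop:measurable}.
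\end{proof}

Proposition \ref{prop:Bayes} and Theorem \ref{thm:wellposed} therefore give Theorems 4.11 and 5.13 of \cite{Hoang}, without the boundedness of the $l_i$ assumed there:

\begin{theorem}\label{thm:Burgers}
For the Burgers equation \eqref{eq:Burgers}, in both cases of Assumption \ref{assum}, the posterior $\mu^y=\IP(dW|y)$ has a density with respect to the Wiener measure, namely
\[
\frac{d\mu^y}{d\mu_0}(W)\propto\exp(-\Phi_B(W;y)).
\]
For every $r>0$ there is $c(r)<\infty$ such that $\dH(\mu^y,\mu^{y'})\le c(r)|y-y'|$ whenever $|y|,|y'|\le r$.
\end{theorem}

\section{Growth of the Lipschitz constant}\label{sec:constant}

The main theorems are now proved. We add that the constant in Theorem \ref{thm:wellposed}, which like the one in \cite{Hoang} may be exponentially large in $r^2$, can be improved at little cost. The use of Jensen's inequality below is borrowed from the study of Gaussian mixtures by Jiang and Zhang \cite{JZ}.

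\begin{proposition}
If $\cg$ is measurable, then
\[
\dH(\mu^y,\mu^{y'})\le\frac12|y-y'|_\Sigma\,\max_{z\in[y,y']}\sqrt{\log(1/Z(z))},
\]
where $[y,y']$ is the segment from $y$ to $y'$. Consequently one can take $c(r)=C(1+r)$ in Theorems \ref{thm:wellposed}, \ref{thm:HJ} and \ref{thm:Burgers}, with $C$ independent of $r$.
\end{proposition}
\begin{proof}
Multiplying $y$, $y'$ and $\cg$ by $\Sigma^{-1/2}$, we may assume $\Sigma=I$. Let $h=y'-y$ and $z=y+\theta h$ for $0\le\theta\le1$. As $q$ has bounded first and second derivatives, $\theta\mapsto f_z$ is a $C^1$ curve in $L^2(\mu_0)$, with derivative $\dot f_z=-\frac12\big(h\cdot(z-\cg)\big)f_z$. The derivative of $f_z/\|f_z\|$ is the component of $\dot f_z/\|f_z\|$ orthogonal to $f_z$. Its squared norm is therefore at most
\[
\frac{\|\dot f_z\|^2}{\|f_z\|^2}\le\frac{|h|^2}{2}\int\Phi(\cdot\,;z)\,d\mu^z
\le\frac{|h|^2}{2}\log\int e^{\Phi(\cdot\,;z)}d\mu^z=\frac{|h|^2}{2}\log\frac1{Z(z)}.
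\]
Taking square roots and integrating over $\theta$ bounds $\sqrt2\,\dH(\mu^y,\mu^{y'})$ as claimed. Finally, choose $R$ with $\mu_0(|\cg|\le R)\ge\frac12$. Then $\log(1/Z(z))\le\frac12(|z|+R)^2+\log2$, which gives the linear growth.
\end{proof}

\end{document}
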